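\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\vect}{\mathfrak{X}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{The odd tangent algebroid via derived brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mehta showed that the odd tangent bundle of a Lie superalgebroid is a $Q$-algebroid whose differential is the Lie derivative along the original differential. We give a short proof, for arbitrary $\mathbb{Z}$-graded algebroids, in which no structure functions are lifted. Once an odd parameter is adjoined, the complete and vertical lifts are restrictions of a single Lie algebra homomorphism, and the theorem says that this homomorphism preserves derived brackets. We also derive the Mathai-Quillen-Kalkman isomorphism and the cohomology of the resulting BRST complex.
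\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie algebroid $A \to M$ can be presented by its anchor and bracket or, following Vaintrob \cite{vaintrob}, by a homological vector field $d_A$ on $[-1]A$. Each presentation suggests a way of passing to the odd tangent bundle. One may prescribe an anchor and a bracket on the complete and vertical lifts of sections, or one may take the Lie derivative $\lie_{d_A}$ on differential forms. The theorem at the centre of Mehta's paper \cite[Theorem 5.7 and Corollaries 5.8, 5.9]{mehta} states that the two procedures agree for every superalgebroid $\cA$, and that the de Rham operator makes $[-1]T\cA$ a $Q$-algebroid. For an ordinary Lie algebroid, Mehta goes on to identify the associated total complex, a generalized BRST model, with the de Rham complex of $[-1]A$. Its cohomology is therefore $H^\bullet(M)$ \cite[\S5.5]{mehta}.

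The proof in \cite{mehta} first extends the anchor and bracket from the lifts to all sections. It then expands $\lie_{d_\cA}$ in terms of structure functions and their differentials, and compares the six resulting sums with the five defining relations. Voronov \cite[Proposition 3]{voronov} treats the unshifted tangent bundle by a comparison of the same kind. For ordinary Lie algebroids, the complex has also been constructed without supergeometry by Arias Abad and Crainic \cite{ac-rep, ac-weil} and by Meinrenken and Pike \cite{mp}.

Here we replace the comparison by one identity. Let $\ep$ be a parameter of degree $-1$. For vector fields $u,v$ on a supermanifold, the assignment $u + v\ep \mapsto \lie_u + \iota_v$ preserves commutators. If sections of $\cA$ are regarded as vector fields on $[-1]\cA$, this assignment sends $X + Y\ep$ to $X^C + Y^V$, and it sends $d_\cA$ to $\lie_{d_\cA}$. The bracket of $\cA$ is an iterated commutator with $d_\cA$, so it is carried to the iterated commutator with $\lie_{d_\cA}$. There is no need to expand $\lie_{d_\cA}$, to distinguish the types of lift, or to check that the lifted operations are well defined. The Cartan commutation relations are obtained along the way.

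The tools are known ones. For derived brackets, see Kosmann-Schwarzbach \cite{ks}. The homomorphism above is described by Kochan and \v{S}evera \cite[\S3.3]{kochan-severa}, who follow Kontsevich in viewing the odd tangent bundle as a space of odd curves. Two other papers come close to our argument. Bressler and Rengifo \cite[\S3]{br} use an odd parameter to construct the odd tangent algebroid of an ordinary Lie algebroid; they write out a bracket on a larger module and show that it descends. Vitagliano \cite[\S2]{vitagliano} studies the equation $\lie_Q\omega = 0$ on non-negatively graded manifolds by means of derived brackets, together with Lie derivatives and contractions along vector fields of negative degree. Our contribution is the proof of Theorem \ref{thm:main} obtained by combining these ideas. The consequences for cohomology already have short proofs, and we claim no novelty for them.\footnote{Checking the Mathai-Quillen-Kalkman isomorphism on generators is the usual change of variables in the Weil algebra \cite{gs}; for $Q$-manifolds, compare Kotov and Strobl \cite[\S3]{kotov-strobl}. The Euler homotopy is the one indicated in \cite{mehta}.}

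We fix conventions in \S\ref{sec:bundles} and construct the homomorphism in \S\ref{sec:cartan}. In \S\ref{sec:algebroids} we recall how the differential of an algebroid is defined, with a proof of Vaintrob's correspondence so that no result of \cite{mehta} has to be quoted. The main theorem and its consequences are in \S\ref{sec:brst}.

As in \cite{mehta}, supermanifolds are $\mathbb{Z}$-graded and are denoted by calligraphic letters, while $A$ and $M$ are ordinary. Formulas are written for homogeneous elements, and commutators are graded.

\section{Vector bundles over supermanifolds}\label{sec:bundles}

Let $\cA \to \cM$ be a vector bundle of finite rank. Sections $X$ pair with fibrewise linear functions $\alpha$ to give $\langle X,\alpha\rangle \in C^\infty(\cM)$. The pairing is left $C^\infty(\cM)$-linear in $X$ and right $C^\infty(\cM)$-linear in $\alpha$. The linear functions on the shifted bundle $[-1]\cA$ are written $s\alpha$, where $s$ is a symbol of degree $1$ and $s(\alpha f) = (s\alpha)f$.

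A function on $[-1]\cA$ has \emph{weight} $p$ if it is a homogeneous polynomial of order $p$ in the fibre coordinates. A vector field has weight $k$ if it raises weights by $k$. We often use the fact that a vector field is determined by its values on local coordinates.

\begin{dfn}
For $X \in \Gamma(\cA)$, let $\partial_X$ be the vector field of degree $|X|-1$ on $[-1]\cA$ given by
\[
\partial_X f = 0 \quad (f \in C^\infty(\cM)), \qquad \partial_X(s\alpha) = \langle X,\alpha\rangle .
\]
\end{dfn}

The map $X \mapsto \partial_X$ is a left $C^\infty(\cM)$-module isomorphism from $\Gamma(\cA)$ onto the vector fields of weight $-1$. Any two such vector fields commute.

\section{The Cartan calculus with an odd parameter}\label{sec:cartan}

\subsection{Differential forms}

For a supermanifold $\cN$, put $\Omega(\cN) = C^\infty([-1]T\cN)$, and let $d$ be the de Rham vector field. A vector field $u \in \vect(\cN)$ has a contraction $\iota_u$, of degree $|u|-1$, and a Lie derivative $\lie_u = [\iota_u,d]$. For $f \in C^\infty(\cN)$,
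\begin{equation}\label{eq:cartan}
\lie_u f = uf, \qquad \lie_u\, df = (-1)^{|u|} d(uf), \qquad \iota_u f = 0, \qquad \iota_u\, df = uf .
\end{equation}
Since $d^2=0$, we have $[\lie_u,d]=0$.

\subsection{The lifting homomorphism}

Let $\ep$ have degree $-1$, so that $\ep^2 = 0$. For a graded vector space $V$, write $V[\ep] = V \oplus V\ep$. Linear and bilinear operations are extended to these spaces by the sign rule. In particular, $\vect(\cN)[\ep]$ acts on $C^\infty(\cN)[\ep]$, and its bracket is the commutator.

\begin{dfn}
The \emph{lift} of $U = u + v\ep \in \vect(\cN)[\ep]$ is the vector field $\widehat{U} = \lie_u + \iota_v$ on $[-1]T\cN$.
\end{dfn}

Define $\tau \colon C^\infty(\cN)[\ep] \to \Omega(\cN)[\ep]$ by $\tau f = f - \ep\, df$. For a vector field $W$ on $[-1]T\cN$, the element $W\tau f$ records both $Wf$ and $W df$. Hence $W$ is determined by $W\tau$.

\begin{lemma}\label{lem:lift}
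For $U,V \in \vect(\cN)[\ep]$, we have $\widehat{U}\tau = \tau U$ and $[\widehat{U},\widehat{V}] = \widehat{[U,V]}$.
\end{lemma}

\begin{proof}
For $f \in C^\infty(\cN)$, equations \eqref{eq:cartan} give
\[
\lie_u \tau f = uf - \ep\, d(uf) = \tau(uf), \qquad
\iota_v \tau f = (-1)^{|v|}\ep\, vf = \tau(v\ep f).
\]
The first identity follows by $\ep$-linearity. It implies that
$[\widehat{U},\widehat{V}]\tau = \tau[U,V] = \widehat{[U,V]}\tau$, which proves the second.
\end{proof}

\section{Superalgebroids and their differentials}\label{sec:algebroids}

An \emph{algebroid} structure on $\cA \to \cM$ consists of a $C^\infty(\cM)$-linear anchor $\rho \colon \Gamma(\cA) \to \vect(\cM)$ and a graded skew-symmetric bracket on $\Gamma(\cA)$, both of degree $0$. They are required to satisfy the Jacobi identity and the Leibniz rule
\[
[X,fY] = (\rho(X)f)\,Y + (-1)^{|X||f|} f[X,Y].
\]
The following correspondence is standard \cite{vaintrob, ks}; in this generality it appears in \cite[\S4.1]{mehta}.

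\begin{prop}\label{prop:dictionary}
The formulas
\begin{equation}\label{eq:derived}
\rho(X) = [\partial_X,Q]\big|_{C^\infty(\cM)}, \qquad
\partial_{[X,Y]} = [[\partial_X,Q],\partial_Y]
\end{equation}
give a bijection between algebroid structures on $\cA$ and vector fields $Q$ on $[-1]\cA$ of degree $1$ and weight $1$ such that $Q^2=0$.
\end{prop}

\begin{proof}
The statement is local, and it is trivial in rank zero, so assume that the rank is positive. Let $Q$ have degree $1$ and weight $1$. Then $\ell_X = [\partial_X,Q]$ has weight $0$, so \eqref{eq:derived} makes sense. The anchor $\rho(X)f = \partial_X Qf$ is $C^\infty(\cM)$-linear in $X$. The Leibniz rule is inherited from vector fields, and skew-symmetry is the expansion of $[[\partial_X,\partial_Y],Q]=0$.

Choose coordinates $x^j$ on $\cM$ and a frame $X_a$, with fibre coordinates $\lambda^a$ such that $\partial_{X_a} = \partial/\partial\lambda^a$. Then
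\[
\rho(X_a)x^j = \partial_{X_a} Qx^j, \qquad
\partial_{[X_a,X_b]}\lambda^c = -(-1)^{|X_a|(|X_b|-1)}\,\partial_{X_b}\partial_{X_a} Q\lambda^c .
\]
These are the coefficients of the linear functions $Qx^j$ and the Hessians of the quadratic functions $Q\lambda^c$. Graded symmetry of the Hessians is exactly skew-symmetry of the bracket. An anchor and a bracket obeying the Leibniz rule are determined by their values on a frame. Thus every such pair with skew-symmetric bracket comes from exactly one $Q$.

It remains to compare $Q^2=0$ with the Jacobi identity. By \eqref{eq:derived}, the latter says that
\[
\ell_{[X,Y]} - [\ell_X,\ell_Y] = [[\ell_X,\partial_Y],Q] - [\ell_X,[\partial_Y,Q]] = \pm[\partial_Y,[\partial_X,Q^2]]
\]
commutes with every $\partial_Z$. This certainly holds if $Q^2=0$. For the converse, observe that a vector field $W$ of non-negative weight commuting with every $\partial_Z$ vanishes. Indeed, $0=[W,f\partial_Z] = (Wf)\partial_Z$ gives $Wf=0$ for $f \in C^\infty(\cM)$, while $W\lambda^c$ has positive weight and no nonzero fibre derivatives. Applying this in weights $0$, $1$ and $2$ gives $Q^2=0$.
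\end{proof}

The vector field $Q$ is the \emph{differential} of $\cA$, denoted $d_\cA$. Note that \eqref{eq:derived} remains valid for $X,Y \in \Gamma(\cA)[\ep]$, since both sides are extended by the sign rule.

\begin{dfn}
A \emph{$Q$-algebroid} is an algebroid $\cA$ together with a vector field $\Xi$ on $[-1]\cA$, of degree $1$ and weight $0$, such that $\Xi^2=0$ and $[d_\cA,\Xi]=0$. Its \emph{cohomology} is that of $d_\cA + \Xi$ acting on fibrewise polynomial functions.
\end{dfn}

\section{The BRST complex}\label{sec:brst}

\subsection{Lifts of sections}

Let $\cA \to \cM$ be a vector bundle. The linear functions on the vector bundle $[-1]T\cA \to [-1]T\cM$ are generated over $\Omega(\cM)$ by the functions $\alpha$ and $d\alpha$, with $\alpha$ linear on $\cA$.

\begin{dfn}
The \emph{complete} and \emph{vertical lifts} of $X \in \Gamma(\cA)$ are the sections $X^C$ and $X^V$ of this bundle, of degrees $|X|$ and $|X|-1$, given by\footnote{Rewritten in terms of $X^*\alpha = (-1)^{|X||\alpha|}\langle X,\alpha\rangle$, these are the formulas of \cite[\S5.2]{mehta}.}
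\begin{equation}\label{eq:lifts}
\begin{aligned}
\langle X^C,\alpha\rangle &= \langle X,\alpha\rangle, \qquad &
\langle X^C,d\alpha\rangle &= (-1)^{|X|} d\langle X,\alpha\rangle, \\
\langle X^V,\alpha\rangle &= 0, &
\langle X^V,d\alpha\rangle &= \langle X,\alpha\rangle .
\end{aligned}
\end{equation}
For $Z = X + Y\ep \in \Gamma(\cA)[\ep]$, we put $\widehat{Z} = X^C + Y^V$.
\end{dfn}

If $\{X_a\}$ is the frame dual to fibre coordinates $\{\alpha^a\}$, then $\{X_a^C,X_a^V\}$ is the frame dual to $\{\alpha^a,d\alpha^a\}$.

Put $\cN = [-1]\cA$. Shifting the bundle $[-1]T\cA \to [-1]T\cM$ produces $[-1]T\cN \to [-1]T\cM$, where the sign rule dictates the identification $s\,d\alpha = -d\,s\alpha$. Under this identification, the two de Rham operators correspond. The functions on $[-1]T\cN$ are graded by weight in such a way that $d$ has weight $0$.

\begin{lemma}\label{lem:sections}
For $Z \in \Gamma(\cA)[\ep]$, we have $\partial_{\widehat{Z}} = \widehat{\partial_Z}$.
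\end{lemma}

\begin{proof}
Write $Z = X+Y\ep$. Since $\partial_{Y\ep} = (-1)^{|Y|}\ep\,\partial_Y = -\partial_Y\ep$, the right side is $\lie_{\partial_X} - \iota_{\partial_Y}$. Both sides annihilate $\Omega(\cM)$. By \eqref{eq:cartan} and \eqref{eq:lifts}, both send $s\alpha$ to $\langle X,\alpha\rangle$, and both send $d\,s\alpha$ to $-(-1)^{|X|}d\langle X,\alpha\rangle - \langle Y,\alpha\rangle$.
\end{proof}

\subsection{The odd tangent algebroid}

\begin{thm}[Mehta]\label{thm:main}
Let $\cA \to \cM$ be an algebroid. There is a unique algebroid structure on $[-1]T\cA \to [-1]T\cM$ whose anchor $\widetilde{\rho}$ and bracket satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
\widetilde{\rho}(X^C) = \lie_{\rho(X)}, \qquad \widetilde{\rho}(X^V) = \iota_{\rho(X)}, \\
[X^C,Y^C] = [X,Y]^C, \qquad [X^C,Y^V] = [X,Y]^V, \qquad [X^V,Y^V] = 0
\end{gathered}
\end{equation}
for all $X,Y \in \Gamma(\cA)$. Its differential is $\lie_{d_\cA}$, and the de Rham operator makes it a $Q$-algebroid.
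\end{thm}

\begin{proof}
Put $Q = d_\cA$. The lift $\widehat{Q} = \lie_Q$ has degree $1$ and weight $1$, and $[\widehat{Q},\widehat{Q}] = \widehat{[Q,Q]} = 0$. It is therefore the differential of an algebroid structure on $[-1]T\cA$. For $Z,Z' \in \Gamma(\cA)[\ep]$, Lemmas \ref{lem:lift} and \ref{lem:sections} give
\[
[\partial_{\widehat{Z}},\widehat{Q}] = \widehat{[\partial_Z,Q]}, \qquad
[[\partial_{\widehat{Z}},\widehat{Q}],\partial_{\widehat{Z'}}] = \widehat{\partial_{[Z,Z']}} = \partial_{\widehat{[Z,Z']}} .
\]
Restrict the first identity to $\Omega(\cM)$. By \eqref{eq:derived}, we obtain
\[
\widetilde{\rho}(\widehat{Z}) = \widehat{\rho(Z)}, \qquad [\widehat{Z},\widehat{Z'}] = \widehat{[Z,Z']} .
\]
Taking $Z \in \{X,X\ep\}$ and $Z' \in \{Y,Y\ep\}$ yields \eqref{eq:relations}. The structure is unique because the lifts contain local frames. Finally, $d$ has degree $1$ and weight $0$, squares to zero, and commutes with $\lie_Q$.
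\end{proof}

\subsection{The Mathai-Quillen-Kalkman isomorphism}

Now let $A \to M$ be an ordinary Lie algebroid, and put $Q = d_A$. By Theorem \ref{thm:main}, the cohomology of the $Q$-algebroid $[-1]TA$ is that of the \emph{BRST complex}
\[
\big(\Omega([-1]A),\, D\big), \qquad D = d + \lie_Q .
\]
The derivation $\iota_Q$ has degree $0$ and lowers the form degree, so it is locally nilpotent. Hence $\gamma = \exp(\iota_Q)$ is an algebra automorphism of $\Omega([-1]A)$.

\begin{thm}[Mehta]\label{thm:mqk}
We have $\gamma d = D\gamma$, and the cohomology of $[-1]TA$ is isomorphic to $H^\bullet(M)$.
\end{thm}

\begin{proof}
For a function $f$ on $[-1]A$, equations \eqref{eq:cartan} give $\gamma f = f$ and $\gamma\, df = df + Qf = Df$. Thus
\[
\gamma(f_0\, df_1 \cdots df_k) = f_0\, Df_1 \cdots Df_k .
\]
Such products span the forms locally. Since $D$ is a derivation with $D^2=0$, it follows that $\gamma d = D\gamma$.

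The complex $(\Omega([-1]A),d)$ is the direct sum of its weight components, and the component of weight $0$ is $\Omega(M)$. Let $e$ be the Euler vector field of $[-1]A \to M$. By \eqref{eq:cartan}, the derivation $\lie_e = \iota_e d + d\iota_e$ is multiplication by $p$ in weight $p$. So $\iota_e/p$ contracts the component of weight $p>0$.
\end{proof}

\subsection{Example: Action algebroids}

Let a Lie algebra $\mathfrak{g}$ act on $M$, and let $A = M \times \mathfrak{g}$. Choose a basis of $\mathfrak{g}$, with generating vector fields $\rho_a$ on $M$ and dual coordinates $\theta^a$ on $[-1]\mathfrak{g}$. Then $Q = d_{\mathfrak{g}} + \theta^a\rho_a$, where $d_{\mathfrak{g}}$ is the Chevalley-Eilenberg differential. From $\iota_Q = \iota_{d_{\mathfrak{g}}} + \theta^a\iota_{\rho_a}$ we get
\[
D = d + [\iota_Q,d] = d + \lie_{d_{\mathfrak{g}}} + \theta^a\lie_{\rho_a} - d\theta^a\,\iota_{\rho_a}.
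\]
This is Kalkman's BRST differential \cite{kalkman}. Here $\gamma$ is the isomorphism of Mathai-Quillen \cite{mq} and Kalkman, combined with the change of generators that turns the Koszul differential of the Weil algebra into the Weil differential.

\end{document}
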